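\documentclass[a4paper,DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Flexibility of frameworks consisting of\\ triangles, parallelograms and holes}
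\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grasegger and Legerský characterized the flexibility of planar frameworks whose induced 4-cycles are parallelograms, assuming a property called walk-independence. This property typically fails when the framework has a hole. We study the problem without it.
We assign a defect $d$ to each grouping of the angle-preserving classes into $k$ colors. The framework is flexible if $k\geq 2d+2$ and every non-zero stress of the grouping has at least $2d$ negative entries. Both bounds are sharp.
The existence of such a grouping is also necessary for all walk-independent frameworks, for all frameworks with one hole, and for almost all parallelogram placements of every finite graph. This gives a Laman-type theorem and a polynomial algorithm.
For arbitrary placements we prove that deciding flexibility is $\exists\RR$-complete, already for braced square grids with some bars missing.
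We also construct a flexible infinite braced grid whose bracing graph is connected.
\end{abstract}

Think of a wall made of bars that form a square grid, with diagonal braces in some of the squares. In a small motion, all horizontal bars of a column stay parallel, and so do all vertical bars of a row. A brace ties a row to a column, and the wall is rigid when everything is tied together.

Now cut a window into the wall. Some rows and columns fall into two pieces, and the frame of the window has to close up in every position. It is no longer enough to know which bars are tied to each other. In this paper we show what has to be counted instead, for arbitrary graphs, and we show where counting stops working.

\minisec{Previous work}
Bolker and Crapo~\cite{BC} solved the bracing problem for rectangular grids. Their result was extended to frameworks made of parallelograms in~\cite{GLbracing,DL,Power}.
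Grasegger and Legerský~\cite{GL} also allowed triangles. They divide the edges into \emph{angle-preserving classes}. Their main theorem \cite[Theorem~1.8]{GL} says that a \emph{walk-independent} framework is flexible exactly if there are at least two classes. If its triangles are non-degenerate, the same holds for infinitesimal flexibility.
A reflection-symmetric version, again for walk-independent frameworks, is given in~\cite{DGL}. Related results on penny graphs appear in~\cite{DGLLN}.

Holes have been treated for the infinitesimal rigidity of square grids by Gáspár, Radics and Recski~\cite{GRR}, see also~\cite{Ito}.
For generic frameworks, Lovász and Yemini~\cite{LY} expressed the theorem of Pollaczek-Geiringer and Laman as a minimum over partitions of the edges.
Formulas of this type hold for Hadamard products of two linear spaces (Bernstein~\cite{Ber}) and for amoebas of linear spaces (Draisma, Eggleston, Pendavingh, Rau and Yuen~\cite{DEPRY}), see also~\cite{ADT}. We use the formula of~\cite{DEPRY}.
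Deciding whether an arbitrary framework is flexible is complete for the existential theory of the reals $\exists\RR$ by Schaefer~\cite{Sch}. Abel et al.~\cite{Abel} proved this for non-crossing frameworks.

\minisec{Our contribution}
We measure the failure of walk-independence by a number called the \emph{defect}. It is zero for walk-independent frameworks, and it is at most the number of holes of a plane graph.
The main result, Theorem~\ref{thm:main}, gives a sufficient condition for flexibility that is valid for every parallelogram placement. The condition is necessary if the defect is at most one. It is also necessary for \emph{regular} placements of any finite defect, where it reduces to a count. The theorem of~\cite{GL} is the case of defect zero.
Almost all parallelogram placements of a finite graph are regular, and for almost all of them the count depends only on the graph (Theorem~\ref{thm:generic}).

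One would like to have an efficiently checkable criterion for all parallelogram placements. We show that there is none unless $\mathrm{NP}=\exists\RR$. The reason is that a braced square grid with missing bars can imitate any framework with rational coordinates (Theorem~\ref{thm:universal}).
We do not settle whether non-regular placements of a fixed defect $d\geq2$ can be handled in polynomial time.

For infinite graphs we consider only flexes in which the parallelograms stay parallelograms. Theorem~\ref{thm:infinite} shows that the infinite case of the earlier results needs this restriction as well.

\minisec{Structure of the paper}
The basic notions are recalled below. Section~\ref{sec:results} contains the main theorem, followed by its consequences for generic placements, plane graphs and computation. In Section~\ref{sec:grids} we use grids to prove sharpness and hardness. Section~\ref{sec:infinite} is about infinite grids.

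\minisec{Preliminaries}
Graphs are simple, connected, finite or countable, and have at least one edge. We identify the plane with $\CC$ and denote the unit circle by $\TT$. Vectors are multiplied and divided coordinatewise, and $\one$ is the all-ones vector. Orthogonality refers to the bilinear form $\pair{x}{y}=\sum_j x_jy_j$. The terminology is that of~\cite{GL}.

\begin{definition*}
A \emph{placement} of $G=(V_G,E_G)$ is a map $\rho\colon V_G\to\CC$ that takes different values on adjacent vertices, and $(G,\rho)$ is a \emph{framework}. A \emph{parallelogram placement} is an injective placement in which the vertices of every induced 4-cycle $(v_1,v_2,v_3,v_4)$ are not collinear and satisfy
\begin{equation}\label{eq:par}
\rho(v_1)+\rho(v_3)=\rho(v_2)+\rho(v_4).
\end{equation}
\end{definition*}

\begin{definition*}
Placements with the same edge lengths are \emph{equivalent}. A \emph{flex} of $(G,\rho)$ is a family $\rho_t$, $t\in[0,\varepsilon)$, of placements equivalent to $\rho_0=\rho$ such that each $t\mapsto\rho_t(v)$ is continuous. The framework is \emph{flexible} if it has a flex in which no $\rho_t$ with $t>0$ is congruent to $\rho$, and \emph{rigid} otherwise.

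If $G$ is infinite, we also require that all $\rho_t$ satisfy \eqref{eq:par} on induced 4-cycles, except in Section~\ref{sec:infinite}. For finite graphs this is automatic for small $t$, as we see below.
\end{definition*}

\begin{definition*}
An \emph{infinitesimal flex} is a map $\varphi\colon V_G\to\CC$ such that for every edge $e=uv$ there is $\alpha_e\in\RR$ with $\varphi(v)-\varphi(u)=i\alpha_e(\rho(v)-\rho(u))$. It comes from a rigid motion exactly if all $\alpha_e$ are equal. If there is any other one, the framework is \emph{infinitesimally flexible}.
\end{definition*}

\section{Results}\label{sec:results}
We first define the defect and describe flexes by linear equations in unit complex numbers. Then we prove the sufficient condition, its converse for defect one, and the count for regular placements. These are combined in the main theorem. Throughout, $\rho$ is a parallelogram placement of $G$.

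\begin{definition}[\cite{GL}]
The \emph{angle-preserving classes}, or just \emph{classes}, are the classes of the smallest equivalence relation on $E_G$ that relates the edges of every 3-cycle and the opposite edges of every 4-cycle. We denote the set of classes by $\cR$ and their number by $\ell$.
\end{definition}

\begin{definition}
A \emph{coloring} is a partition $P$ of $E_G$ into non-empty sets, the \emph{colors}, each of which is a union of classes. For a closed walk $C$ define $h^P(C)\in\CC^P$ by
\[
h^P(C)_S=\sum_{(u,v)\in S\cap C}(\rho(v)-\rho(u)),\qquad S\in P,
\]
where the sum runs over the steps of $C$ along edges of $S$. Let $H^P$ be the complex span of these vectors. The \emph{defect} of $P$ is $d_P=\dim H^P$. For the finest coloring $\cR$ we write $h(C)$, $H$ and $d$, and we call $d$ the \emph{defect of the framework}.
\end{definition}

A framework is walk-independent in the sense of~\cite{GL} precisely if $d=0$. The space $H^P$ is the image of $H$ under adding up the coordinates within each color. The coordinates of any vector of $H^P$ sum to zero.

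\begin{lemma}\label{lem:holes}
If the rational cycle space of $G$ is spanned by the 3-cycles, the 4-cycles and closed walks $C_1,\dots,C_m$, then $h(C_1),\dots,h(C_m)$ span $H$. In particular, for a finite plane graph $d$ is at most the number of \emph{holes}, that is, of bounded faces whose boundary is not a 3- or 4-cycle.
\end{lemma}
\begin{proof}
The map $h$ extends linearly to the cycle space. It vanishes on 3-cycles and on 4-cycles with a chord, because these lie in a single class. It vanishes on induced 4-cycles by~\eqref{eq:par}. The boundaries of the bounded faces span the cycle space of a finite plane graph.
\end{proof}

Let $K=H^\perp\subseteq\CC^{\cR}$. This makes sense for infinite $\ell$ too, since vectors of $H$ have finite support. Note that $\one\in K$. Fix a vertex $\bar u$ and a class $r_0$. A vector $z$ lies in $K$ if and only if there is a map $\rho^z\colon V_G\to\CC$ with $\rho^z(\bar u)=\rho(\bar u)$ and
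\[
\rho^z(v)-\rho^z(u)=z_r(\rho(v)-\rho(u))\qquad\text{for all } uv\in r\in\cR .
\]
We put
\[
X=\{z\in K\cap\TT^{\cR} : z_{r_0}=1\}.
\]
These are the classical loop-closure equations of a linkage, with one unknown per class. The next statement refines \cite[Propositions~1.2, 1.3 and~1.6]{GL}.

\begin{proposition}\label{prop:model}
\begin{enumerate}
\item The framework is flexible if and only if there is a coordinatewise continuous path $z\colon[0,\varepsilon)\to X$ with $z(0)=\one$ and $z(t)\neq\one$ for $t>0$.
\item If $G$ is finite, the equivalent placements close to $\rho$ are, up to direct isometries, the placements $\rho^z$ with $z\in X$ close to $\one$.
\item If all 3-cycles are non-degenerate triangles, the framework is infinitesimally flexible if and only if $K$ contains a non-constant real vector.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sigma$ be equivalent to $\rho$. Assume that $\sigma$ is close to $\rho$ if $G$ is finite, and that it occurs in a flex if $G$ is infinite. The vector of an edge $e$ in $\sigma$ is its vector in $\rho$ multiplied by some $z_e\in\TT$.

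For a 3-cycle $(u,v,w)$, the edge lengths leave at most two values for the ratio of $\sigma(w)-\sigma(u)$ and $\sigma(v)-\sigma(u)$. By continuity the ratio is the same as in $\rho$. Hence $z_e$ is constant on 3-cycles, and therefore on 4-cycles with a chord.

An induced 4-cycle satisfies \eqref{eq:par} in $\sigma$. For infinite $G$ this is assumed. For finite $G$, the points $\sigma(v_3)$ and $\sigma(v_2)+\sigma(v_4)-\sigma(v_1)$ have the same distances to $\sigma(v_2)$ and $\sigma(v_4)$. The line $\sigma(v_2)\sigma(v_4)$ separates both of them from $\sigma(v_1)$, so they coincide. Thus $z_e$ is constant on classes and defines a vector of $K$, which lies in $X$ after a rotation. This proves~2 and the ``only if'' part of~1.

Conversely, a path as in~1 gives the flex $\rho^{z(t)}$. For $t>0$ no direct isometry maps $\rho$ to $\rho^{z(t)}$. If $\rho$ is collinear, every isometry agrees on it with a direct one. Otherwise two edge vectors have a non-real ratio. An opposite isometry conjugates this ratio, which is impossible for small $t$.

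For~3, take an infinitesimal flex. A triangle with edge vectors $x,y,-x-y$ gives $(\alpha_1-\alpha_3)x+(\alpha_2-\alpha_3)y=0$. A parallelogram with edge vectors $x,y,-x,-y$ gives $(\alpha_1-\alpha_3)x+(\alpha_2-\alpha_4)y=0$. In both cases $x$ and $y$ are independent over $\RR$, so $\alpha$ is constant on classes. A real vector $\alpha$ that is constant on classes comes from a map $\varphi$ exactly if $\alpha\in K$.
\end{proof}

If $X$ is a manifold near $\one$, we call its dimension the \emph{number of degrees of freedom}. The following is a form of Maxwell's count.

\begin{lemma}\label{lem:index}
For a subspace $W\subseteq\CC^n$ we have
\[
\dim_\RR(W^\perp\cap\RR^n)=n-2\dim_\CC W+\dim_\RR(W\cap\RR^n).
\]
\end{lemma}
\begin{proof}
The complexifications of the two real spaces are $(W+\overline W)^\perp$ and $W\cap\overline W$.
\end{proof}

If each color is rotated by its own angle, there are $|P|-1$ relative angles and $2d_P$ real equations. More unknowns than equations do not guarantee a flex: a polygon in which one side is as long as all others together is rigid. The next definition captures this obstacle.

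\begin{definition}
Let $P$ be a coloring with finitely many colors. It is \emph{underbraced} if $|P|\geq 2d_P+2$. A \emph{stress} of $P$ is a real vector in $H^P$. The coloring is \emph{taut} if it has a non-zero stress with fewer than $2d_P$ negative entries.
\end{definition}

A coloring of defect zero is never taut. To construct a flex in the presence of stresses we use a lemma from control theory.

\begin{lemma}[{Agrachev and Sachkov \cite[Section~20.2]{AS}}]\label{lem:AS}
Let $T$ be a finite-dimensional real vector space and let $Q\colon T\to\RR^s$, $s\geq1$, be a map whose components are quadratic forms. Suppose that every non-trivial linear combination of the components is negative definite on some subspace of dimension $s$. Then $Q$ has a zero at which its differential is surjective.
\end{lemma}

\begin{proposition}\label{prop:sufficient}
If some underbraced coloring is not taut, then $(G,\rho)$ is flexible.
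\end{proposition}
\begin{proof}
Let $P$ be such a coloring. Choose a basis $h_1,\dots,h_s$ of its stresses and extend it to a basis $h_1,\dots,h_{d_P}$ of $H^P$. For $\theta\in\RR^P$ put $F_j(\theta)=\pair{h_j}{e^{i\theta}}$, so that $F_j(0)=0$. Let $B=(\re F_1,\dots,\re F_s)$, and let $A$ consist of the other $2d_P-s$ real and imaginary parts of the $F_j$. Since $h_1,\dots,h_s$ are real,
\[
B(\theta)=Q(\theta)+O(\|\theta\|^4),\qquad\text{where } Q(\theta)=-\tfrac12\bigl(\pair{h_j}{\theta^2}\bigr)_{j\leq s}.
\]
In particular $DB_0=0$, so the kernel of $DA_0$ is $T=(H^P)^\perp\cap\RR^P$. By Lemma~\ref{lem:index}, $T$ has codimension $2d_P-s$. Hence $DA_0$ is surjective.

We claim that $Q|_T$ has a non-constant zero $\alpha_0$ at which its differential is surjective. If $s=0$, any non-constant vector of $T$ will do, and one exists because $\dim T=|P|-2d_P\geq2$.
Let $s\geq1$. A non-trivial combination of the components of $Q$ has the form $\pair{\omega}{\theta^2}$ for a stress $\omega\neq0$. As $P$ is not taut, this form is negative definite on a coordinate subspace of dimension $2d_P$. That subspace meets $T$ in dimension at least $s$, so Lemma~\ref{lem:AS} provides $\alpha_0$. It is not constant, since the differential of $Q$ at $c\one$ is $\beta\mapsto(-c\pair{h_j}{\beta})_{j\leq s}$, which vanishes on $T$.

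The map
\[
\Phi(t,\alpha)=\bigl(t^{-1}A(t\alpha),\ t^{-2}B(t\alpha)\bigr)
\]
extends analytically to $t=0$ by $\Phi(0,\alpha)=(DA_0\,\alpha,Q(\alpha))$. By the above, $\Phi(0,\cdot)$ vanishes at $\alpha_0$ and has a surjective differential there. The implicit function theorem gives a continuous $\alpha(t)$ with $\alpha(0)=\alpha_0$ and $\Phi(t,\alpha(t))=0$. So $e^{it\alpha(t)}$ is orthogonal to $H^P$, and it is non-constant for small $t>0$. Give each class the value of its color and divide by the value of $r_0$. The result is a path as in Proposition~\ref{prop:model}.
\end{proof}

We turn to the converse. Call a class $r$ \emph{free} if the $r$-coordinate vanishes on $H$. If $r$ is free and $\ell\geq2$, then the coloring $\{r,E_G\setminus r\}$ has defect zero, so it is underbraced and not taut. If $d$ is finite, all but finitely many classes are free.

\begin{proposition}\label{prop:one}
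If $d\leq1$ and $(G,\rho)$ is flexible, then some underbraced coloring is not taut.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:model} we have $\ell\geq2$, so we may assume that no class is free. Then $\ell$ is finite and $H$ is spanned by a vector $a$ without zero entries. We show that the coloring $\cR$ works.

If $\ell\leq3$, the equation $\sum_r a_rz_r=0$ has at most two solutions in $\TT^\cR$ with $z_{r_0}=1$. This contradicts flexibility, so $\cR$ is underbraced.
Suppose that it is taut. Then some real multiple $\omega$ of $a$ has one negative entry $\omega_{r'}$ and all other entries positive. Every $z\in X$ satisfies
\[
\sum_{r\neq r'}\omega_rz_r=\Bigl(\sum_{r\neq r'}\omega_r\Bigr)z_{r'} .
\]
This is the equality case of the triangle inequality, so $z=\one$, again a contradiction.
\end{proof}

For larger defect we need a notion of general position. We set it up for an arbitrary linear space, because it is used for two different ones. Let $N$ be a finite set and $L\subseteq\CC^N$ a subspace such that the set $L^\times$ of its vectors without zero entries is non-empty. For $z\in L^\times$ let
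\[
T_z(L)=\{\alpha\in\RR^N:\alpha z\in L\},\qquad \Omega_z(L)=zL^\perp\cap\RR^N .
\]
By Lemma~\ref{lem:index} applied to $W=zL^\perp$,
\begin{equation}\label{eq:index}
\dim T_z(L)=2\dim L-|N|+\dim\Omega_z(L).
\end{equation}

\begin{definition}
A point $z\in L^\times$ is \emph{regular} if $\dim\Omega_z(L)$ is minimal. A framework of finite defect is \emph{regular} if $\dim(H\cap\RR^\cR)\leq\dim(zH\cap\RR^\cR)$ for all $z\in K^\times$. For finite $\ell$ this says that $\one$ is a regular point of $K$.
\end{definition}

Walk-independent frameworks are regular, since $H=0$. The space $T_z(L)$ is the kernel of a real matrix that depends $\RR$-linearly on $z$. So the regular points form an open subset of $L$ whose complement lies in a proper real algebraic subset.

For $S\subseteq N$ let $L|_S$ be the projection of $L$ to $\CC^S$ and let $\rk S=\dim L|_S$. For a partition $P$ of $N$ into non-empty sets put
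\[
\delta_P=\sum_{S\in P}\rk S-\rk N .
\]
The following is the main theorem of~\cite{DEPRY}, stated for the fibers of $z\mapsto(\log|z_j|)_j$ instead of its image. We include a short proof.

\begin{proposition}[\cite{DEPRY}]\label{prop:formula}
If $z$ is a regular point of $L$, then $\dim T_z(L)=\max_P\,(|P|-2\delta_P)$.
\end{proposition}
\begin{proof}
Let $P$ be a partition. If $\alpha\in\RR^N$ is constant on its parts, then $\alpha z$ lies in $\bigoplus_{S\in P}L|_S$. In this space $L$ has complex codimension $\delta_P$. Hence $\dim T_z(L)\geq|P|-2\delta_P$.

We find a partition with equality by induction on $|N|$. By \eqref{eq:index}, all regular points give the same dimension. So we may assume that $z|_S$ is a regular point of $L|_S$ for every non-empty $S$. We first show that
\begin{equation}\label{eq:module}
\alpha\omega\in\Omega_z(L)\qquad\text{for all }\alpha\in T_z(L),\ \omega\in\Omega_z(L).
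\end{equation}
Let $x\in L$. For small real $t$, the spaces $T_{z+tx}(L)$ are kernels of a continuous family of matrices of constant rank. So there is a continuous $\alpha(t)\in T_{z+tx}(L)$ with $\alpha(0)=\alpha$. Since $\omega/z\in L^\perp$,
\[
0=\pair{\omega/z}{\alpha(t)(z+tx)}=\pair{\omega}{\alpha(t)}+t\pair{\alpha(t)\omega/z}{x}.
\]
The first summand is real. Taking imaginary parts, dividing by $t$ and letting $t\to0$ gives $\im\pair{\alpha\omega/z}{x}=0$. The same holds with $ix$ in place of $x$. Thus $\alpha\omega/z\in L^\perp$, which is~\eqref{eq:module}.

If $T_z(L)$ contains only constant vectors, take $P=\{N\}$. Otherwise let $N_1,\dots,N_m$, $m\geq2$, be the level sets of a non-constant $\alpha\in T_z(L)$. Their indicator vectors are real polynomials in $\alpha$. By \eqref{eq:module}, $\Omega_z(L)$ is therefore the direct sum of its subspaces supported on the $N_j$. The vectors of $L^\perp$ supported on $N_j$ form $(L|_{N_j})^\perp$, so these subspaces are the $\Omega_{z|_{N_j}}(L|_{N_j})$. Applying \eqref{eq:index} to $L$ and to each $L|_{N_j}$ gives
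\[
\dim T_z(L)=2\rk N+\sum_{j=1}^m\bigl(\dim T_{z|_{N_j}}(L|_{N_j})-2\rk N_j\bigr).
\]
By induction, the $j$-th summand equals $|P_j|-2\sum_{S\in P_j}\rk S$ for some partition $P_j$ of $N_j$. The union of the $P_j$ is the required partition.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\rho$ be a parallelogram placement of $G$. Consider the statements:
\begin{enumerate}
\item\label{it:flex} $(G,\rho)$ is flexible,
\item\label{it:loose} there is an underbraced coloring that is not taut,
\item\label{it:count} there is an underbraced coloring.
\end{enumerate}
Statement \ref{it:loose} always implies \ref{it:flex}. If the defect is at most one, then \ref{it:flex} and \ref{it:loose} are equivalent.

If the framework is regular, then all three statements are equivalent. If moreover all 3-cycles are non-degenerate triangles, they are equivalent to infinitesimal flexibility. A regular framework with finitely many classes has exactly
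\[
\max_P\,(|P|-2d_P)-1
\]
degrees of freedom, where $P$ runs over all colorings.
\end{theorem}
\begin{proof}
The first two claims are Propositions~\ref{prop:sufficient} and~\ref{prop:one}. Let the framework be regular.
If $\ell$ is infinite, there is a free class, so all three statements hold. The indicator vector of this class is a non-constant real vector of $K$, which gives infinitesimal flexibility.

Let $\ell$ be finite and put $T=T_\one(K)$. We view a coloring $P$ as a partition of $\cR$ and denote by $s_P$ the dimension of its space of stresses. The vectors of $H$ supported on a color $S$ form a space of dimension $|S|-\rk S$, and the map $H\to H^P$ sends them to zero. Hence
\[
d_P\leq d-\sum_{S\in P}(|S|-\rk S)=\delta_P .
\]
The vectors of $T$ that are constant on colors correspond to $(H^P)^\perp\cap\RR^P$. So Lemma~\ref{lem:index} gives
\[
\dim T\ \geq\ |P|-2d_P+s_P\ \geq\ |P|-2d_P\ \geq\ |P|-2\delta_P .
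\]
By Proposition~\ref{prop:formula}, some $P$ gives equality throughout. Therefore $\dim T=\max_P(|P|-2d_P)$, and the maximum is attained by a coloring with $s_P=0$. Such a coloring is not taut. Thus \ref{it:loose} and \ref{it:count} are both equivalent to $\dim T\geq2$. By Proposition~\ref{prop:model}, so is infinitesimal flexibility if the triangles are non-degenerate.

The last step is the argument of Asimow and Roth~\cite{AR}. The set $K\cap\TT^\cR$ is a fiber of the map $z\mapsto(|z_r|^2)_r$ on $K$. The differential of this map at $z\in K^\times$ has kernel $izT_z(K)$, so its rank is constant near the regular point $\one$. Hence the fiber is a manifold of dimension $\dim T$ near $\one$. It is invariant under multiplication by $\TT$, so $X$ is a manifold of dimension $\dim T-1$ near $\one$. By Proposition~\ref{prop:model}, statement \ref{it:flex} is equivalent to $\dim T\geq2$ as well.
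\end{proof}

\begin{remark}
In a walk-independent framework every coloring has defect zero. So an underbraced coloring exists exactly if $\ell\geq2$, and we recover the equivalences of \cite[Theorem~1.8]{GL}.
The statement on Cartesian products in that theorem holds for any finite coloring $P$ with $d_P=0$ and $|P|\geq2$. Indeed, the indicator vectors $\one_S$ of the colors then lie in $K$, and the maps $\rho^{\one_S}$ add up to $\rho$ plus a constant. So $v\mapsto(\rho^{\one_S}(v))_{S\in P}$ is injective, and an edge of color $S$ changes exactly the coordinate $S$. This makes $G$ a non-trivial subgraph of a Cartesian product of $|P|$ complete graphs.
\end{remark}

\subsection{Generic parallelogram placements}
Defects depend on the placement. Here we obtain a count that depends only on the graph.

Let $G$ be finite and orient its edges. Let $L_G\subseteq\CC^{E_G}$ be the space of the edge vectors of all maps $V_G\to\CC$ that satisfy \eqref{eq:par} on the induced 4-cycles. It is defined by one equation for each cycle of a cycle basis and one for each induced 4-cycle, with coefficients $0,\pm1$. We write $\rk_G F=\dim L_G|_F$ for $F\subseteq E_G$. \emph{Almost all} refers to the complement of a proper real algebraic subset of $L_G$.

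\begin{theorem}\label{thm:generic}
Let $G$ be a finite graph that has a parallelogram placement. Almost all its parallelogram placements are regular and have exactly
\[
2\rk_G E_G-1-\min\sum_{j=1}^k(2\rk_G F_j-1)
\]
degrees of freedom, where the minimum is over all partitions of $E_G$ into non-empty sets $F_1,\dots,F_k$. They are flexible if and only if this number is positive.
\end{theorem}
\begin{proof}
The edge set of a 3-cycle has rank one or two. Let $U$ be the set of regular points of $L_G$ that come from parallelogram placements in which all 3-cycles of rank two are non-degenerate. The set $U$ is open, and its complement lies in a proper real algebraic subset. Let $x\in U$ come from $\rho$.

We claim that $T_x(L_G)=T_\one(K)$, where vectors indexed by classes are viewed as vectors indexed by edges. For $z\in K$ we have $zx\in L_G$, which gives one inclusion. Conversely, let $\alpha$ be real with $\alpha x\in L_G$. By \eqref{eq:par}, $\alpha$ agrees on opposite edges of induced 4-cycles. It is constant on non-degenerate triangles, as in the proof of Proposition~\ref{prop:model}. On a 3-cycle of rank one, $\alpha x$ is a multiple of $x$, so $\alpha$ is constant there too. Hence $\alpha$ is constant on classes and lies in $K$.

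If $z\in K$ is close to $\one$, then $\rho^z$ has the edge vector $zx\in U$, and its space $K$ is $z^{-1}K$. The claim for $\rho^z$ gives $T_{zx}(L_G)=T_z(K)$. So $\dim T_z(K)$ is constant near $\one$. Since regular points are dense in $K$, the point $\one$ is regular. By the proof of Theorem~\ref{thm:main}, there are $\dim T_x(L_G)-1$ degrees of freedom. Proposition~\ref{prop:formula} for $L_G$ gives the formula.
\end{proof}

If $G$ has no induced 4-cycle, then $\rk_G$ is the rank function of the graphic matroid and we obtain the formula of Lovász and Yemini~\cite{LY}. The proof is unchanged if \eqref{eq:par} is also imposed on some 4-cycles with a chord, as is natural for braced parallelograms.

\subsection{Plane graphs}
For plane graphs the ranks can be replaced by numbers of connected components. Let $G$ be a finite plane graph in which every induced 4-cycle bounds a face. Call these faces \emph{parallelogram faces}, and assume that there are $n\geq1$ other faces, counting the unbounded one.

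A \emph{ribbon} is a maximal sequence of edges in which consecutive edges are opposite in a parallelogram face. Let $\Gamma$ be the multigraph whose vertices are the $n$ other faces and whose edges are the ribbons. A ribbon joins the two faces in which it ends, and a closed ribbon is a loop at an arbitrary vertex. We write $c(\cdot)$ for the number of connected components.

\begin{corollary}
Suppose that $G$ has a parallelogram placement. If the edges of $\Gamma$ can be partitioned into non-empty sets $F_1,\dots,F_k$ with
\[
\sum_{j=1}^k\bigl(2c(\Gamma-F_j)-1\bigr)\geq 2n,
\]
then almost all parallelogram placements of $G$ are flexible. Otherwise almost all are rigid.
\end{corollary}
\begin{proof}
The edge vectors of maps $V_G\to\CC$ are the complex flows on the dual graph. Equation~\eqref{eq:par} says that the flow passes straight through each parallelogram face. So $L_G$ is the flow space of $\Gamma$, with the coordinate of each ribbon repeated, up to sign, for all its edges. Repeating coordinates does not change $\dim T_x$. Hence we may apply Proposition~\ref{prop:formula} to the flow space, whose rank function is $\rk F=|F|-c(\Gamma-F)+c(\Gamma)$. Almost all placements are flexible if some partition has $k-2\delta_P\geq2$, and almost all are rigid otherwise.

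If $\Gamma$ is connected, then $\delta_P=n-1-\sum_j(c(\Gamma-F_j)-1)$, and $k-2\delta_P\geq2$ is the stated inequality. If not, let $F_1$ be the edge set of one component and $F_2$ the rest. Both are non-empty, since $\Gamma$ has no isolated vertices. Then $\delta_P=0$ and $c(\Gamma-F_1)+c(\Gamma-F_2)\geq n+2$, so both conditions hold.
\end{proof}

For the triangular prism, $\Gamma$ has two vertices, three parallel edges and a loop. Separating the loop from the other edges gives $3+1\geq4$, which detects the well-known flex.

\subsection{Computation}
The maximum in Proposition~\ref{prop:formula} can be found in polynomial time from evaluations of $\rk$, see~\cite{DEPRY}. This makes the criteria effective.

\begin{corollary}
For a finite graph with a rational parallelogram placement, one can decide in polynomial time whether the framework is regular. If it is regular or has defect at most one, flexibility can be decided in polynomial time. The number in Theorem~\ref{thm:generic} can be computed from $G$ in polynomial time.
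\end{corollary}
\begin{proof}
The classes are computed as in \cite[Section~1.1]{GL}. The vectors $h(C)$ of a cycle basis span $H$. Gaussian elimination gives $d$, $\dim T_\one(K)$ and the rank functions of $K$ and $L_G$. The framework is regular exactly if $\dim T_\one(K)$ equals the maximum in Proposition~\ref{prop:formula}. In that case it is flexible exactly if this dimension is at least two.
For $d\leq1$, by the proof of Proposition~\ref{prop:one} it suffices to look for a free class and to test the coloring $\cR$. Both tests involve only one vector spanning $H$.
\end{proof}

\section{Application to grids with missing bars}\label{sec:grids}
We now show the limits of Theorem~\ref{thm:main}. All examples are close to the setting of Bolker and Crapo.

\begin{definition}
A \emph{perforated grid} is obtained from a finite rectangular grid of unit squares by deleting some interior vertical bars and bracing some of the remaining unit squares. All braces run from lower left to upper right.
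\end{definition}

A perforated grid is a subgraph of a sheared triangular lattice. Each of its 4-cycles surrounds two adjacent lattice triangles, so its placement is a parallelogram placement. A \emph{hole equation of width $a\geq2$} is an equation
\begin{equation}\label{eq:hole}
x_1+\dots+x_a+iy=x_1'+\dots+x_a'+iy',
\end{equation}
in which each of the $2a+2$ symbols is a variable, with repetitions allowed.

\begin{lemma}\label{lem:grid}
Given $m$ hole equations in variables $z_1,\dots,z_n$, one can construct in polynomial time a perforated grid whose classes correspond bijectively to the variables and whose space $K$ is the solution space. It has one $a\times1$ hole for each equation of width $a$, and no other holes.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!12] (2,1) rectangle (4,2);
\foreach \y in {0,1,2,3} \draw[thick] (0,\y)--(6,\y);
\foreach \x in {0,1,2,4,5,6} \draw[thick] (\x,0)--(\x,3);
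\draw[thick] (3,0)--(3,1) (3,2)--(3,3);
\node at (2.5,0.5) {$x_1$};
\node at (3.5,0.5) {$x_2$};
\node at (2.5,2.5) {$x_1'$};
\node at (3.5,2.5) {$x_2'$};
\node at (4.5,1.5) {$y$};
\node at (1.5,1.5) {$y'$};
\end{tikzpicture}
\caption{One missing bar creates a hole of width two at which six strips end.}
\label{fig:hole}
\end{figure}

\begin{proof}
Place the holes corner to corner along the diagonal of a block with $m$ rows, so that each row and each column of the block meets exactly one hole. Surround the block by a frame of $n$ further columns on the left and on the right, and $n$ further rows at the top and at the bottom.

A \emph{strip} is a maximal run of squares outside the holes, within one column or one row. A strip in a column carries the horizontal bars of its squares, and a strip in a row carries the vertical ones. Every horizontal or vertical bar is carried by exactly one strip, and the bars of a strip lie in one class.

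On each of the four sides of the frame, label the $n$ strips by $z_1,\dots,z_n$. Every other strip runs from a hole to the outer boundary. Label it according to the equation of that hole, as in Figure~\ref{fig:hole}. Brace a square outside the holes exactly if its two strips have the same label. Give each bar the label of its strip, and each brace the common label of its two strips.

The four frame strips with a given label cross in braced squares. Every other strip crosses a frame strip with its own label. So edges with the same label lie in the same class.
Conversely, every 3-cycle lies in a braced square. Every 4-cycle either bounds a square outside the holes or lies in two adjacent braced squares. Hence related edges have the same label.

Going around a hole counterclockwise, the condition $\pair{h(C)}{z}=0$ reads as \eqref{eq:hole}. By Lemma~\ref{lem:holes}, these conditions define $K$.
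\end{proof}

We encode a small complex number by two angles. This device goes back to Kempe and is also used in~\cite{Abel}. For $z_0=1$, the map
\begin{equation}\label{eq:register}
(u,v)\longmapsto [u,v]:=(u-z_0)+i(v-z_0)
\end{equation}
is an analytic diffeomorphism from a neighborhood of $(1,1)$ in $\TT^2$ onto a neighborhood of $0$ in $\CC$. Indeed, in terms of angles its differential is $(\theta,\psi)\mapsto i\theta-\psi$. The condition $[u,v]=0$ is the hole equation $u+z_0+iv=z_0+z_0+iz_0$.

The next proposition shows that the bounds in the definitions of ``underbraced'' and ``taut'' cannot be lowered. It also shows that ``defect at most one'' in Theorem~\ref{thm:main} cannot be replaced by ``at most two''.

\begin{proposition}\label{prop:sharp}
For every $d\geq1$ there are
\begin{enumerate}
\item a rigid perforated grid of defect $d$ with $2d+1$ classes, in which $\cR$ has no non-zero stress;
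\item rigid perforated grids of defect $d$ with arbitrarily many classes, in which every non-zero stress of $\cR$ has at least $2d-1$ negative entries.
\end{enumerate}
Moreover, there is a flexible perforated grid of defect two in which every underbraced coloring is taut.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:grid}. For~1, take the equations $[u_j,v_j]=0$, $1\leq j\leq d$, in the variables $z_0,u_j,v_j$. The point $\one$ is isolated in $X$ by \eqref{eq:register}. A combination of the equations has coefficients $c_j$ and $ic_j$ at $u_j$ and $v_j$, so it is real only if it is zero.

For~2, keep $d-1$ of these equations and their $q=2d-1$ variables, including $z_0$. For any $p\geq q+2$, add variables $w_1,\dots,w_p$ and the equation
\[
q(w_1+\dots+w_p)=p\Bigl(z_0+\sum_{j<d}(u_j+v_j)\Bigr).
\]
This is a hole equation of width $pq$ with $y=y'=z_0$. Near $\one$ and for $z_0=1$, the first equations force $u_j=v_j=1$. Then the last one forces all $w_j=1$, so the grid is rigid. In a real combination of the equations the last one has a real coefficient, and then the others have coefficient zero. So a non-zero stress has $q$ or $p$ negative entries.

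For the last claim take six variables and the equations $\pair{a}{z}=\pair{b}{z}=0$, where
\[
a=(1,4,-2,-3,0,0),\qquad b=g+(0,0,0,0,i,-i),
\]
and $g\in\ZZ^6$ has coordinate sum zero. Write $a^P,g^P$ for the vectors of sums over the colors of $P$. By avoiding finitely many proper subspaces, we can choose $g$ such that no non-empty proper subset of its entries sums to zero, and $g^P\notin\RR a^P$ whenever $|P|\geq4$. Both equations are then hole equations.

We have $d_P\geq1$ for $|P|\geq2$. For $|P|\geq4$, the first four variables do not all have the same color, so $a^P\neq0$ and $d_P=2$. Thus only $\cR$ is underbraced, and the stress $a$ shows that it is taut.
On the other hand, Proposition~\ref{prop:sufficient} applies to the grid of the first equation in $z_1,\dots,z_4$ alone, and gives a path of non-constant solutions. Since $g_5+g_6\neq0$, the numbers $b_5,b_6$ are independent over $\RR$. So the second equation can be solved continuously for $z_5,z_6\in\TT$ along the start of this path, and the grid is flexible.
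\end{proof}

One might hope to repair the criterion for the remaining placements. The next theorem shows that they are as complicated as arbitrary frameworks. The \emph{configuration space} of a finite framework is the set of equivalent placements in which one chosen edge keeps its position.

\begin{theorem}\label{thm:universal}
Given any finite framework $(G',\rho')$ with rational coordinates, one can construct in polynomial time a perforated grid $(G,\rho)$ with only $2\times1$ holes such that the two configuration spaces are analytically isomorphic near $\rho'$ and $\rho$.
\end{theorem}
\begin{proof}
Scale $\rho'$ to have coordinates in $\ZZ[i]$. Describe an equivalent placement by the rotations $z_e\in\TT$ of the edges, and let $z_0$ be the rotation of the chosen edge. The configuration space is given by $z_0=1$ and one equation $\sum_e a_ez_e=0$ for each cycle of a cycle basis. Here the $a_e\in\ZZ[i]$ are the edge vectors along the cycle. They sum to zero, so the equation can be written as
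\begin{equation}\label{eq:cycle}
\sum_e a_e(z_e-z_0)=0 .
\end{equation}

We evaluate the left side step by step. Call a pair of variables $(u,v)$ a \emph{register} with value $[u,v]$. Given a register $(u,v)$ and existing variables $x,y$, a \emph{step} introduces two new variables $u',v'$ and one of the following hole equations of width two:
\begin{align*}
u+x+iv&=u'+y+iv', &&\text{that is,}\quad [u',v']=[u,v]+(x-y),\\
v+x+iu'&=v'+y+iu, &&\text{that is,}\quad [u',v']=[u,v]+i(x-y).
\end{align*}
So one step can add $\pm(z_e-z_0)$ or $\pm i(z_e-z_0)$ to a value. Two steps double the value of $(u,v)$, by adding $u-z_0$ and then $i(v-z_0)$.

Start from the register $(z_0,z_0)$, which has value zero. Apply Horner's scheme to the binary expansions of the real and imaginary parts of the $a_e$. After polynomially many steps we reach a register $(u,v)$ whose value is the left side of \eqref{eq:cycle}. Add the equation $[u,v]=0$. Do this for every cycle of the basis, and let $(G,\rho)$ be the grid that Lemma~\ref{lem:grid} gives for the whole system.

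Take $r_0$ to be the class of $z_0$, and consider solutions in unit complex numbers near $\one$. By \eqref{eq:register}, each step determines its two new variables as analytic functions of the earlier ones, and it puts no condition on the earlier ones. The remaining equations are equivalent to \eqref{eq:cycle}. Hence near $\one$ the set $X$ is the graph of an analytic map on the configuration space of $(G',\rho')$. By Proposition~\ref{prop:model}, it is also the configuration space of $(G,\rho)$ near $\rho$.
\end{proof}

\begin{corollary}
Deciding whether a perforated grid is flexible is $\exists\RR$-complete, even if all holes have size $2\times1$.
\end{corollary}
\begin{proof}
Flexibility of a connected finite framework with integer coordinates is an $\exists\RR$-complete problem \cite{Sch,Abel}. Perforated grids are a special case of it, and Theorem~\ref{thm:universal} reduces the general case to them.
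\end{proof}

Unless $\mathrm{NP}=\exists\RR$, neither flexibility nor rigidity of all parallelogram placements can therefore be characterized by colorings, or by any other certificate that can be checked in polynomial time.

\section{Infinite braced grids}\label{sec:infinite}
In this section a flex of an infinite framework need not preserve \eqref{eq:par}. A single parallelogram still has to become flat before it can stop being a parallelogram. However, infinitely many of them can become flat at times that tend to zero, each one releasing the next.
Kitson and Power~\cite{KP} gave an infinite framework that is flexible but not infinitesimally flexible. We show that even a braced square grid can behave in this way.

\begin{theorem}\label{thm:infinite}
There is a bracing of the square grid $\ZZ^2$ that has a single angle-preserving class, but has a flex $\rho_t$ in which no $\rho_t$ with $t>0$ is congruent to $\rho_0$.
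\end{theorem}
\begin{proof}
Name each square by its lower left corner, and call the positive even integers \emph{special}. Brace all squares $(p,q)$ in which neither coordinate is special. For all $n\geq1$, also brace the squares $(2n+1,2n)$ and $(2n,2n+2)$. The first braces tie all non-special rows and columns together. The others tie row $2n$ to column $2n+1$, and column $2n$ to row $2n+2$. So there is a single class.

Let $w_0=1$. For $n\geq1$ let $w_n\colon[0,1]\to\TT$ be continuous, with $w_n(t)=1$ for $t\leq\frac1{n+1}$ and $w_n(t)=i$ for $t\geq\frac1n$. Then at all times
\begin{equation}\label{eq:cascade}
(w_n-i)(w_{n-1}-1)=0 .
\end{equation}
We prescribe the vector $a_{p,q}$ of the bar from $(p,q)$ to $(p+1,q)$ and the vector $b_{p,q}$ of the bar from $(p,q)$ to $(p,q+1)$. Put $a_{p,q}=1$ if $p$ is not special and $b_{p,q}=i$ if $q$ is not special. For $n\geq1$ put
\[
a_{2n,q}=\begin{cases} w_nw_{n-1} & \text{if } q\leq 2n,\\ w_n & \text{if } q>2n,\end{cases}
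\qquad
b_{p,2n}=\begin{cases} iw_{n-1} & \text{if } p\leq 2n,\\ i & \text{if } p>2n.\end{cases}
\]
The square $(p,q)$ closes up if $a_{p,q}+b_{p+1,q}=b_{p,q}+a_{p,q+1}$. For the square $(2n,2n)$ this reads $w_nw_{n-1}+i=iw_{n-1}+w_n$, which is \eqref{eq:cascade}. In every other square, opposite sides have equal vectors.

Fixing the vertex $(0,0)$, we thus obtain placements $\rho_t$ with unit horizontal and vertical bars, and $\rho_0$ is the standard grid. Each vertex moves continuously, since its position is a finite sum of bar vectors. Every braced square satisfies $b_{p,q}=ia_{p,q}$, so the braces keep their lengths. Finally, let $t>0$ and $n\geq 1/t$. Then $a_{2n,2n+1}=b_{2n,2n+1}=i$, so two vertices coincide and $\rho_t$ is not congruent to $\rho_0$.
\end{proof}

A framework with a single class is walk-independent, and the bracing graph of this grid is connected. So the infinite case of \cite[Theorem~1.8]{GL}, as well as \cite[Theorem~1.2]{DL}, fails if flexes are only required to be continuous at each vertex. In the proof of \cite[Proposition~1.2]{GL}, the time for which a parallelogram persists depends on the parallelogram, and these times need not have a positive lower bound. Both theorems hold for flexes that preserve \eqref{eq:par}. Their finite versions and the statements on infinitesimal flexibility are not affected.

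\end{document}
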